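\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\prop[1]{\textbf{\upshape(#1)}}
\newcommand\cp[1]{$\mathbf{(K^-_{#1})}$}
\newcommand\kb{\mathcal{K}}
\newcommand\Cn{\mathit{Cn}}
\newcommand\Thy{\mathit{Th}}
\newcommand\AP{\mathit{AP}}
\newcommand\id{\mathit{id}}
\newcommand\lang[1]{\mathcal{L}(#1)}
\newcommand\rel[1]{\mathcal{R}(#1)}
\newcommand\supp[1]{\mathcal{S}(#1)}
\newcommand\tr[1]{\lVert #1\rVert}
\newcommand\dm{\mathbin{\dot{-}}}
\newcommand\X{\mathbf{X}}
\newcommand\G{\mathbf{G}}
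\newcommand\U{\mathbin{\mathbf{U}}}
\newcommand\T{\mathbb{T}}
\newcommand\PSPACE{\textnormal{PSPACE}}
\newcommand\EXPSPACE{\textnormal{EXPSPACE}}
\newcommand\NC{\textnormal{NC}}

\title{Full AGM Rationality Is Decidable:\\
Finite-State Belief Contraction in Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epistemic preferences given by B\"uchi-Mealy automata make AGM contraction computable in Linear Temporal Logic (LTL). However, it was recently shown to be undecidable whether such an automaton yields an operator that satisfies the six basic AGM postulates. We prove that the situation reverses when all eight postulates are required: full rationality is decidable, and \PSPACE-complete. Moreover, every fully rational operator of this kind can be evaluated in polynomial space, so reasoning after a contraction is exactly as hard as LTL validity. The same bound holds after any sequence of natural, lexicographic and restrained revisions. If the eighth postulate alone is dropped, reasoning becomes \EXPSPACE-complete. Our algorithms rest on a structure theorem: a fully rational finite-state agent ranks each timeline by a finite prefix and one of finitely many kinds of long-run behaviour.
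\end{abstract}

\section{Introduction}\label{sec:intro}

An agent that learns that one of its beliefs is unfounded should give up this belief, and as little else as possible. The AGM paradigm of \emph{belief change} \citep{agm} calls this operation \emph{contraction}, and constrains it by eight postulates. An operator is \emph{rational} if it satisfies the first six, and \emph{fully rational} if it satisfies all eight. Fully rational operators are those that follow a single plausibility ordering of possible worlds, and the theory of iterated revision is built on such orderings \citep{dp}.

In propositional logic over finitely many atoms, every ordering of the worlds can be written down, and every nonempty set of worlds has a most plausible member. Both facts fail in \emph{Linear Temporal Logic} \citep{pnueli}, whose worlds are infinite timelines. Building on the theory of contraction without compactness \citep{rnw}, \citet{kr} showed that this logic has uncomputable fully rational contractions. To recover computability, they represent beliefs by B\"uchi automata and preferences by \emph{B\"uchi-Mealy automata}, which read two timelines in parallel. The resulting operator is fully rational if the preference satisfies two conditions, \prop{Mirroring} and \prop{Maximal Cut}. The latter says that every satisfiable formula has a most plausible model. Two questions determine whether this framework can be used:

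\begin{description}
\item[Verification:] Can an algorithm tell whether a given automaton yields a fully rational contraction?
\item[Evaluation:] If it does, how hard is it to reason with that contraction?
\end{description}

The answers so far have been discouraging. \citet{gkr} proved that \prop{Mirroring} is decidable but \prop{Maximal Cut} is not. They regard this as an obstacle to any constructive representation of all fully rational B\"uchi-Mealy preferences, and propose particular families that are rational by design. As for evaluation, the construction of \citet{kr} complements an automaton that is already exponential in the contracted formula, so its output can be doubly exponential.

We answer both questions with tight bounds (Table~\ref{tab:results}). Although \prop{Maximal Cut} alone is undecidable, \emph{its conjunction with} \prop{Mirroring} \emph{is decidable in polynomial space}. More generally, we can decide in polynomial space whether the operator that an automaton induces on a given theory satisfies all eight postulates. Furthermore, \emph{every such operator can be evaluated in polynomial space}, even when both automata are part of the input. This differs from the propositional setting, where many standard operators have inference problems at the second level of the polynomial hierarchy \citep{eg}, while entailment lies at the first. Both of our results fail without the eighth postulate.

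\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Postulates required & \cp1--\cp7 & \cp1--\cp8\\
\midrule
Verification & undecidable \citep{gkr} & \PSPACE-complete (Theorem~\ref{thm:decide})\\
Evaluation & \EXPSPACE-complete (Theorem~\ref{thm:expspace}) & \PSPACE-complete (Theorem~\ref{thm:infer})\\
\bottomrule
\end{tabular}
\caption{Contraction with B\"uchi-Mealy preferences. The \EXPSPACE{} lower bound uses four propositions.}
\label{tab:results}
\end{table}

B\"uchi-Mealy relations are also known as \emph{$\omega$-automatic} relations, and have been used as preferences in games \citep{bgr}. For automatic linear orders on finite words, \citet{krs} showed that being a well-order is decidable. This does not settle our problem, because \prop{Maximal Cut} concerns only the sets that LTL can define, and is not determined by the order type (Example~\ref{ex:alarm}). We borrow several techniques. Mixing blocks that an automaton cannot distinguish goes back to work on counting quantifiers \citep{kl,krb}. Removing cycles from optimal paths is familiar from positional determinacy \citep{gz}, and our evaluation algorithm adapts repeated squaring for shortest paths.

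\textbf{Roadmap:}
Sections~\ref{sec:logic} and~\ref{sec:agm} recall LTL, automata and contraction. Section~\ref{sec:structure} establishes the structure theorem for fully rational preferences. We use it for evaluation in Section~\ref{sec:eval}, and for verification in Section~\ref{sec:decide}. Section~\ref{sec:conclusion} concludes. The appendix contains complete proofs.

\section{Logics and Automata}\label{sec:logic}

\subsection{Linear Temporal Logic}

Let $\AP$ be a fixed, finite, nonempty set of propositions, and let $\Sigma=\mathcal{P}(\AP)$. A \emph{trace} is an element of $\Sigma^\omega$, and a \emph{word} is an element of $\Sigma^*$. LTL formulae are built from $\AP$ with the Boolean connectives, $\X$ (next) and $\U$ (until); $\G$ (always) is the usual abbreviation. The set of traces that satisfy $\varphi$ is $\tr\varphi$, and sets of this form are \emph{definable}. For a set $L$ of traces, $\Thy(L)=\{\varphi\mid L\subseteq\tr\varphi\}$.

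A \emph{world} is an ultimately periodic trace $yz^\omega$. Worlds correspond bijectively to the complete consistent theories of LTL, and each world $\pi$ is the only trace that satisfies a certain formula $\id(\pi)$ \citep{kr}. We write $\Cn$ for the consequence operator of LTL.

\begin{proposition}[see \citealp{dg}]\label{prop:ltl}
Let $L$ be definable.
\begin{enumerate}
\item[(a)] If $X$ is a star-free set of words, then $XL$ is definable.
\item[(b)] There is a $k$ such that, for all words $u,r$ and traces $w$, membership of $ur^nw$ in $L$ is the same for all $n\ge k$.
\end{enumerate}
\end{proposition}

A nonempty word is \emph{primitive} if it is not a power of a shorter word. Every nonempty word is a power of a unique primitive word, its \emph{root}, and two nonempty words commute iff they have the same root. If $v$ and $v'$ do not commute, then $vvv'v'$ is primitive \citep{ls}.

\subsection{B\"uchi Automata}

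A (nondeterministic) B\"uchi automaton $A$ accepts the traces that have a run visiting a \emph{recurrence state} infinitely often. These traces form the language $\lang A$, and the theory $\supp A=\Thy(\lang A)$ is the \emph{support} of $A$. For each formula $\varphi$, an automaton $A_\varphi$ with language $\tr\varphi$ and $2^{O(|\varphi|)}$ states can be output in polynomial space \citep{vw}. A \emph{B\"uchi-Mealy automaton} $B$ is a B\"uchi automaton over $\Sigma\times\Sigma$. Its language is a binary relation $\rel B$ on traces.

We call a set or relation \emph{regular} if a B\"uchi automaton accepts it, reading all components in parallel. Regular relations are closed under Boolean operations and projection, and every nonempty one contains a tuple of worlds \citep{buchi}. For a relation $<$, let
\[
{\max}_<L=\{\pi\in L\mid \text{no }\rho\in L\text{ has }\pi<\rho\}.
\]
If $L$ and $<$ are regular, then so are $\max_<L$ and, for each world $\pi$, the set $\{\rho\in L\mid\pi<\rho\}$. Hence $L$ has a maximal element iff some world is maximal among the worlds of $L$.

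Several of our algorithms are in \NC, i.e., they use uniform circuits of polynomial size and polylogarithmic depth. Finding shortest paths and testing B\"uchi automata for emptiness are in \NC. An \NC{} algorithm can be run in polynomial time, and also in polylogarithmic space \citep{borodin}. So if it is applied to an exponentially long input that can be output in polynomial space, the whole computation needs only polynomial space.

\section{AGM Contraction}\label{sec:agm}

A contraction function on a theory $\kb$ maps each formula $\varphi$ to a set of formulae $\kb\dm\varphi$. The AGM postulates are:
\begin{center}
\begin{tabular}{ll}
\cp1 & $\kb\dm\varphi=\Cn(\kb\dm\varphi)$\\
\cp2 & $\kb\dm\varphi\subseteq\kb$\\
\cp3 & if $\varphi\notin\kb$, then $\kb\dm\varphi=\kb$\\
\cp4 & if $\varphi\notin\Cn(\emptyset)$, then $\varphi\notin\kb\dm\varphi$\\
\cp5 & $\kb\subseteq\Cn((\kb\dm\varphi)\cup\{\varphi\})$\\
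\cp6 & if $\varphi\equiv\psi$, then $\kb\dm\varphi=\kb\dm\psi$\\
\cp7 & $(\kb\dm\varphi)\cap(\kb\dm\psi)\subseteq\kb\dm(\varphi\land\psi)$\\
\cp8 & if $\varphi\notin\kb\dm(\varphi\land\psi)$, then $\kb\dm(\varphi\land\psi)\subseteq\kb\dm\varphi$
\end{tabular}
\end{center}

Let $\kb=\supp A$, and let $B$ be a B\"uchi-Mealy automaton. We read $(\pi,\rho)\in\rel B$ as ``$\rho$ is more plausible than $\pi$''. The operator \emph{induced} by $B$ on $\kb$ is
\[
\kb\dm_B\varphi=
\begin{cases}
\kb\cap\Thy(\max_{\rel B}\tr{\lnot\varphi}) & \text{if }\varphi\in\kb\setminus\Cn(\emptyset),\\
\kb & \text{otherwise.}
\end{cases}
\]
Its rationality is governed by two conditions on a preference relation $<$:
\begin{description}
\item[(Maximal Cut)] Every nonempty definable set has a maximal element.
\item[(Mirroring)] If $\pi_1\not<\pi_2$, $\pi_2\not<\pi_1$ and $\pi_1<\pi_3$, then $\pi_2<\pi_3$.
\end{description}

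\begin{theorem}[\citealp{kr}]\label{thm:kr}
If $\rel B$ satisfies \prop{Maximal Cut}, then $\dm_B$ is rational. If it also satisfies \prop{Mirroring}, then $\dm_B$ is fully rational.
\end{theorem}

These conditions are only sufficient, as $\dm_B$ never consults $B$ on traces in $\lang A$. To obtain an exact criterion, we put those traces on top.

\begin{definition}[Plausibility Relation]
The \emph{plausibility relation} of $(A,B)$ is the regular relation $<$ with
\[
\pi<\rho\quad\text{iff}\quad \pi\notin\lang A,\text{ and }\rho\in\lang A\text{ or }(\pi,\rho)\in\rel B.
\]
\end{definition}

If $\varphi\in\kb$, then $<$ and $\rel B$ agree on $\tr{\lnot\varphi}$. Otherwise, $\max_<\tr{\lnot\varphi}=\tr{\lnot\varphi}\cap\lang A\neq\emptyset$. Thus for all $\varphi$,
\begin{equation}\label{eq:sem}
\kb\dm_B\varphi=\Thy\big(\lang A\cup{\max}_<\tr{\lnot\varphi}\big).
\end{equation}
Since $\max_<(L\cup L')\subseteq\max_<L\cup\max_<L'$, postulate \cp7 always holds. For $\lang A=\emptyset$, postulate \cp4 is exactly \prop{Maximal Cut} for $\rel B$. So the result of \citet{gkr} makes it undecidable whether $\dm_B$ satisfies \cp1--\cp7.

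A relation $<$ is a \emph{strict weak order} if it is asymmetric, and $\pi_1<\pi_3$ implies $\pi_1<\pi_2$ or $\pi_2<\pi_3$. Incomparability, written $\approx$, is then an equivalence relation, whose classes we call \emph{ranks}. The union $\le$ of $<$ and $\approx$ is a total preorder. The next lemma adapts the classical link between \cp8 and total preorders.

\begin{lemma}\label{lem:order}
The operator $\dm_B$ on $\supp A$ is fully rational iff the plausibility relation of $(A,B)$ is a strict weak order that satisfies \prop{Maximal Cut}. For $\lang A=\emptyset$, this holds iff $\rel B$ satisfies \prop{Mirroring} and \prop{Maximal Cut}.
\end{lemma}

\begin{example}\label{ex:alarm}
Let $\AP=\{p\}$, where $p$ means ``the alarm rings''. Write $0$ for $\emptyset$ and $1$ for $\{p\}$. Consider two regular preferences that contain the chains
\[
010^\omega<_1 0^310^\omega<_1 0^510^\omega<_1\cdots
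\qquad\text{and}\qquad
(10)0^\omega<_2(10)^20^\omega<_2(10)^30^\omega<_2\cdots
\]
respectively. In each, all remaining traces form a single rank above the chain. The two orders are isomorphic. Yet $<_1$ satisfies \prop{Maximal Cut}: by Proposition~\ref{prop:ltl}(b), a definable set with infinitely many members of the chain also contains some $0^{2n}10^\omega$, which lies in the top rank. By contrast, the chain of $<_2$ is definable, so $<_2$ violates \prop{Maximal Cut}. We return to this example below.
\end{example}

\section{Finite-State Preferences and their Limits}\label{sec:structure}

From now on, $<$ is the plausibility relation of a pair $(A,B)$. We first summarise the two automata in a finite monoid, following \citet{buchi}.

For a B\"uchi automaton $C$ and a word $u$, let $M_C(u)$ be the matrix that records, for all states $q,q'$, whether $u$ labels a path from $q$ to $q'$, and whether some such path enters a recurrence state.

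\begin{definition}[Types]
The \emph{type} of a pair of words of equal length is
\[
h(u,v)=\big(M_B(u,v),\,M_B(v,u),\,M_A(u),\,M_A(v)\big).
\]
The \emph{diagonal type} of $u$ is $d(u)=h(u,u)$. The types form a finite monoid $\T$, with $h(u,v)\,h(u',v')=h(uu',vv')$. We write $N=|\T|$.
\end{definition}

The \emph{outcome} of a pair of traces $(\pi,\rho)$ records whether $\pi<\rho$ and whether $\rho<\pi$. If the pair is cut into finite blocks of types $t_0,t_1,\dots$, then its outcome depends only on this sequence of types. We denote it by $[t_0t_1\cdots]$. It is unchanged when consecutive factors are multiplied out. In particular:
\begin{description}
\item[(Prefix)] If $d(u)=d(u')$, then $(u\pi,u\rho)$ and $(u'\pi,u'\rho)$ have the same outcome.
\end{description}
The \emph{table} of $<$ lists the multiplication of $\T$, the types of pairs of letters, and the outcomes $[se^\omega]$.

\begin{lemma}\label{lem:table}
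The table has exponential size, and can be output from $(A,B)$ in polynomial space. From the table, one can in \NC{} construct an automaton for the pairs with any given outcome, and decide whether $<$ is a strict weak order.
\end{lemma}

\emph{In all lemmas and theorems that speak about $<$, we henceforth assume that it is a strict weak order.} Every outcome is then one of $<$, $\approx$ and $>$. Our basic tool is that pumping a loop is monotone.

\begin{lemma}[Loops]\label{lem:loop}
If $d(uv)=d(u)$, then for every trace $w$, the outcome of $(uv^nw,\,uv^{n+1}w)$ is the same for all $n\ge0$.
\end{lemma}
\begin{proof}
This pair is $(w,vw)$ with the common prefix $uv^n$, and $d(uv^n)=d(u)$. Apply \prop{Prefix}.
\end{proof}

An increasing sequence $uv^nw$ need not violate \prop{Maximal Cut}, because it need not be definable. This is where primitive words enter.

\begin{definition}[Rays]
A \emph{ray} is a set $ur^*w=\{ur^nw\mid n\ge0\}$, where $u$ is a word, $r$ is a primitive word, and $w$ is a world. A ray is \emph{bad} if it has no maximal element.
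\end{definition}

\begin{example}[continued from Example~\ref{ex:alarm}]
The chain of $<_2$ is a bad ray, with $r=10$. The chain $0(00)^*10^\omega$ of $<_1$ is not a ray. The ray $0^*10^\omega$ contains it, but also contains traces of the top rank.
\end{example}

The preference $<_1$ escapes because its increasing loops are all powers of one letter. If two different loops can play the same role, they combine into a primitive one. The following pattern captures this.

\begin{definition}[Forks]
A \emph{fork} consists of a word $u$ and words $y,z,v,v'$ of a common length, such that
\begin{description}
\item[(F1)] $v\neq v'$;
\item[(F2)] $d(uv)=d(uv')=d(u)$;
\item[(F3)] $h(z,v)=h(z,v')$, and this type is idempotent; and
\item[(F4)] $uyz^\omega<uvvyz^\omega$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:fork}
Every ray is definable. If there is a fork, then there is a bad ray. Hence \prop{Maximal Cut} implies that there is no fork.
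\end{lemma}

Excluding this single pattern severely limits what an agent can distinguish in the long run.

\begin{theorem}[Structure]\label{thm:tail}
Suppose that there is no fork. Let $e\in\T$ be idempotent, let $E=\{z\in\Sigma^+\mid d(z)=e\}$, and let $u$ satisfy $d(u)e=d(u)$. Then all traces in $uE^\omega$ have the same rank.
\end{theorem}
\begin{proof}[Proof Sketch]
Take $a,b\in E$ of equal length. If changing one block $a$ into $b$ could change the rank of a trace in $u\{a,b\}^\omega$, we would obtain a fork. So finitely many changes do not matter. Two traces that alternate between the same blocks in opposite phases are then tied, by symmetry. Transitivity of $\approx$ extends this to $ua^\omega\approx ub^\omega$.
\end{proof}

By Ramsey's theorem, every trace lies in one of the countably many sets $uE^\omega$. So its rank is determined by a finite prefix $u$ and one of at most $N$ idempotents. Recall that a contraction is \emph{maxichoice} if removing a non-tautological belief always adds exactly one world.

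\begin{corollary}\label{cor:countable}
If $\dm_B$ is fully rational on $\supp A$, then there are only countably many ranks, and each of them is regular. If moreover $\Sigma^\omega\setminus\lang A$ is uncountable, then $\dm_B$ is not maxichoice.
\end{corollary}

\begin{example}
An agent may prefer timelines in which the alarm first rings earlier. It cannot, while remaining fully rational, break all ties by the second ring, then by the third, and so on. This would be the lexicographic order, which has uncountably many ranks. Indeed, the ray $1^*0^\omega$ is bad for it.
\end{example}

\section{Contraction in Polynomial Space}\label{sec:eval}

In a strict weak order, the maximal elements of a set share a rank. To compute all of them, it therefore suffices to find one. Theorem~\ref{thm:tail} ensures that there is a short one, and we can find it without complementing any automaton.

\begin{theorem}\label{thm:opt}
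Suppose that there is no fork. Given the table of $<$ and a B\"uchi automaton $C$, one can in \NC{} decide whether $\lang C$ has a maximal element, and construct a B\"uchi automaton for $\max_<\lang C$.
\end{theorem}
\begin{proof}[Proof Sketch]
Let $C$ have $n$ states. Theorem~\ref{thm:tail} shortens the period of a maximal world to length at most $nN$, and Lemma~\ref{lem:loop} does the same for its prefix. An optimal prefix can be assembled from two optimal halves, provided that we record the diagonal types of their contexts. This takes logarithmically many rounds.
\end{proof}

We now apply this theorem with $C=A_{\lnot\varphi}$. The \emph{inference problem} is the following:
\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textbf{Input:} Automata $A$ and $B$, and LTL formulae $\varphi$ and $\psi$.\\
\textbf{Output:} Whether $\psi\in\supp A\dm_B\varphi$.
\end{minipage}}
\end{center}

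\begin{theorem}\label{thm:infer}
Consider inputs for which $\dm_B$ is fully rational on $\kb=\supp A$.
\begin{enumerate}
\item An automaton with support $\kb\dm_B\varphi$ can be output in polynomial space. For fixed $A$ and $B$, it can be computed from $A_{\lnot\varphi}$ in polynomial time, and thus has $2^{O(|\varphi|)}$ states.
\item The inference problem is in \PSPACE. It is \PSPACE-hard for every fixed such pair $(A,B)$.
\end{enumerate}
\end{theorem}

The gain comes from \cp8. Since $\PSPACE\neq\EXPSPACE$, the following gap is unconditional.

\begin{theorem}\label{thm:expspace}
On arbitrary inputs, the inference problem is in \EXPSPACE. For $|\AP|=4$, there are fixed $A$ and $B$ such that $\dm_B$ satisfies \cp1--\cp7 and the inference problem is \EXPSPACE-hard.
\end{theorem}

Theorem~\ref{thm:opt} also yields iterated belief change. In the approach of \citet{dp}, an agent in state $<$ believes $\Thy(\max_<\Sigma^\omega)$, and revising by a satisfiable formula $\varphi$ changes the order itself. There are three standard ways to do so. \emph{Natural} revision \citep{boutilier} moves $\max_<\tr\varphi$ to a new top rank. \emph{Restrained} revision \citep{bm} does the same, and also breaks all other ties in favour of $\tr\varphi$. \emph{Lexicographic} revision \citep{nayak} moves all of $\tr\varphi$ above its complement, and keeps the order within both sets. As in the propositional case \citep[cf.][]{liberatore}, queries about the new order reduce to queries about the old one.

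\begin{corollary}\label{cor:iterated}
All three revisions preserve the class of regular strict weak orders that satisfy \prop{Maximal Cut}. Given $(A,B)$ with $\dm_B$ fully rational, any sequence of such revisions of its plausibility relation, and a formula $\psi$, it is \PSPACE-complete to decide whether $\psi$ is believed in the final state.
\end{corollary}

\section{The Decidability of Full Rationality}\label{sec:decide}

\prop{Maximal Cut} quantifies over all LTL formulae. We reduce it first to rays, and then to finitely many rays. A subset $X\subseteq L$ is \emph{cofinal} in $L$ if every $\pi\in L$ has some $\rho\in X$ with $\pi\le\rho$.

\begin{lemma}\label{lem:ladder}
Suppose that there is no fork, and let $L$ be the set of worlds of a nonempty regular set. Then there are words $u$ and $v\neq\varepsilon$, and a world $w$, such that $uv^*w$ is a cofinal subset of $L$.
\end{lemma}

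\begin{theorem}\label{thm:rays}
The order $<$ satisfies \prop{Maximal Cut} iff there is no bad ray.
\end{theorem}
\begin{proof}
Rays are definable, so a bad ray violates \prop{Maximal Cut}. Conversely, assume that there is no bad ray. By Lemma~\ref{lem:fork}, there is no fork. Suppose that the set $L$ of worlds of a satisfiable formula has no maximal element. Take $u,v,w$ from Lemma~\ref{lem:ladder}, and let $r$ be the root of $v$. By Proposition~\ref{prop:ltl}(b), there is a $k$ with $(ur^k)r^*w\subseteq L$. This ray contains all but finitely many members of $uv^*w$. As $L$ has no maximal element, the ray is still cofinal in $L$. Hence it is bad, a contradiction.
\end{proof}

There are still infinitely many rays, and ordinary pumping does not shorten them. Pumping $r$ may destroy its primitivity. Pumping $w$ is also problematic, because the members of a ray contain $w$ at different offsets, and an automaton cannot compare a trace with arbitrary shifts of itself. The next lemma overcomes both difficulties.

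\begin{lemma}\label{lem:short}
From the table of $<$, one can compute in \NC{} a list of rays $ur^*yz^\omega$, with words of length at most $N^6$, that has the following property. If there is a bad ray but no fork, then some ray in the list is bad.
\end{lemma}
\begin{proof}[Proof Sketch]
Theorem~\ref{thm:tail} shortens $z$. The absence of forks forces $r$ to be the root of a short word. Finally, we replace $y$ by a short word that has the same types against powers of $r$ and of $z$. The new ray is bad because it interleaves with the old one, and showing this never requires comparing the new $y$ with a shifted copy of itself.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:decide}
The following problems are \PSPACE-complete.
\begin{enumerate}
\item Given $A$ and $B$, decide whether $\dm_B$ is fully rational on $\supp A$.
\item Given $B$, decide whether $\rel B$ satisfies both \prop{Mirroring} and \prop{Maximal Cut}.
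\end{enumerate}
\end{theorem}
\begin{proof}[Proof Sketch]
Check that $<$ is a strict weak order, that there is no fork, and that no ray in the list of Lemma~\ref{lem:short} is bad. All three tests are in \NC, given the table.
\end{proof}

In particular, the automata that satisfy both conditions can be listed effectively. There is thus an effective notation that covers all these preferences and no others, and a preference designed by hand can be certified automatically.

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of fully rational LTL contraction with finite-state preferences. Checking an operator and reasoning with it are both \PSPACE-complete, like LTL validity itself. Without \cp8, the first task is undecidable and the second is \EXPSPACE-complete. The postulate that turns a preference into a ranking is therefore also what makes the framework manageable. It comes with a limit on expressiveness, since such an agent distinguishes only countably many degrees of plausibility.

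Our results concern preferences given by automata, and not arbitrary computable contractions. Two directions remain open. First, our effective notation is a decidable set of automata. It would be useful to have a small set of combinators, in the spirit of \citet{gkr}, that generates the same preferences. Second, one may ask for analogous results on CTL and the $\mu$-calculus. This requires a suitable notion of finite-state preference between branching models, and a replacement for rays.

\appendix

\section{Proofs for Section~\ref{sec:agm} (AGM Contraction)}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
A strict weak order satisfies \prop{Mirroring}. By \eqref{eq:sem}, an automaton for $<$ induces the same operator on $\kb$ as $B$. So sufficiency follows from Theorem~\ref{thm:kr}.

Conversely, let $\dm_B$ be fully rational. A definable set that meets $\lang A$ has a maximal element by the definition of $<$. A nonempty one that is disjoint from $\lang A$ has a maximal element by \cp4. Thus \prop{Maximal Cut} holds. Applied to sets of one or two worlds, it shows that $<$ is asymmetric on worlds.

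For a finite nonempty set $F$ of worlds outside $\lang A$, let $\varphi_F=\lnot\bigvee_{\pi\in F}\id(\pi)$. For two such sets $F\subseteq H$, we claim:
\begin{equation}\label{eq:arrow}
\text{if }F\cap{\max}_<H\neq\emptyset,\text{ then }{\max}_<F\subseteq{\max}_<H.
\end{equation}
Indeed, the premise gives $\varphi_F\notin\kb\dm_B\varphi_H$. As $\varphi_F\land\varphi_H\equiv\varphi_H$, postulate \cp8 gives $\kb\dm_B\varphi_H\subseteq\kb\dm_B\varphi_F$. For a world $\pi\in\max_<F\setminus\max_<H$, the formula $\lnot\id(\pi)$ would contradict this inclusion.

Now suppose that three worlds satisfy $\pi_1<\pi_3$, $\pi_1\not<\pi_2$ and $\pi_2\not<\pi_3$. By the definition of $<$, none of them is in $\lang A$. Let $H=\{\pi_1,\pi_2,\pi_3\}$. The set $\max_<H$ is nonempty and omits $\pi_1$. So \eqref{eq:arrow} applies to $F=\{\pi_2,\pi_3\}$, and gives $\pi_2\in\max_<H$. Then it applies to $F=\{\pi_1,\pi_2\}$, and gives $\pi_1\in\max_<H$, a contradiction. Hence $<$ is a strict weak order on worlds. The violations of the two axioms form regular relations, so it is one on all traces.

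If $\lang A=\emptyset$, then $<$ equals $\rel B$. The second statement follows from the first and Theorem~\ref{thm:kr}.
\end{proof}

\section{Proofs for Section~\ref{sec:structure} (Finite-State Preferences and their Limits)}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
A type has polynomially many bits, and types can be multiplied in polynomial time. To test whether a tuple of matrices is the type of some (nonempty) pair, we guess the pair letter by letter. This needs polynomial space by Savitch's theorem. The outcome $[se^\omega]$ is determined by searching for accepting lassos in the matrices of $s$ and $e$.

By Ramsey's theorem, every pair of traces can be cut into nonempty blocks of types $s,e,e,\dots$ for some $s$ and $e$. An automaton with polynomially many states in $N$ can guess $s,e$ with the desired outcome $[se^\omega]$, and verify such a factorisation. Violations of the axioms of strict weak orders are then detected by emptiness tests on products of at most three automata.
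\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
Let $r$ be primitive, and let $F$ be the finite set of words of length $|r|+1$ whose first and last letters differ. A word that starts with $r$ and has no factor in $F$ is a prefix of $r^\omega$. By primitivity, $r$ occurs in $r^\omega$ only at multiples of $|r|$. Hence
\[
r^+=(r\Sigma^*\cap\Sigma^*r)\setminus\Sigma^*F\Sigma^*.
\]
So $ur^*$ is star-free, and $ur^*w$ is definable by Proposition~\ref{prop:ltl}(a).

Given a fork, let $r=vvv'v'$ and $w=yz^\omega$. Distinct words of equal length do not commute, so $r$ is primitive. By \prop{F3}, the outcome of $(uw,urw)$ is
\[
[\,d(u)\,h(y,v)\,h(z,v)\,h(z,v')^2\,h(z,y)\,d(z)^\omega\,]
=[\,d(u)\,h(y,v)\,h(z,v)\,h(z,y)\,d(z)^\omega\,].
\]
The right-hand side is the outcome of $(uw,uvvw)$, which is $<$ by \prop{F4}. By \prop{F2}, $d(ur)=d(u)$. So the sequence $ur^nw$ is strictly increasing by Lemma~\ref{lem:loop}, and the ray $ur^*w$ is bad.
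\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $s=d(u)$, so $se=s$. Fix distinct $a,b\in E$ of equal length, and let $f=h(a,b)$. Choose $m\ge1$ such that $g=(efe)^m$ is idempotent, and let $\alpha=(aaa)^m$ and $\beta=(aba)^m$. Then $\alpha,\beta\in E$ and $h(\alpha,\beta)=g=eg=ge$. Let $\bar g=h(\beta,\alpha)$.

\emph{Step 1: Changing finitely many blocks preserves the rank in $u\{a,b\}^\omega$.}
Consider two traces in this set that differ in just one block, which is $a$ in the first and $b$ in the second. Their outcome is $[se^ife^\omega]=[sfe^\omega]$, wherever the block lies. Suppose that this is not $\approx$. The claim is symmetric in $a$ and $b$, so we may assume that it is $<$. Take
\[
y=z=\alpha\alpha,\qquad v=\alpha\beta,\qquad v'=\beta\alpha.
\]
Conditions \prop{F1} and \prop{F2} are clear. Condition \prop{F3} holds as $h(z,v)=eg=g=ge=h(z,v')$. Finally, $uvvyz^\omega$ arises from $uyz^\omega=ua^\omega$ by changing $2m$ blocks $a$ into $b$. Each change is a strict increase, which gives \prop{F4}. This contradicts the absence of forks.

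\emph{Step 2: $ua^\omega\approx ub^\omega$.}
Let $\pi=(\alpha\beta)^\omega$ and $\rho=(\beta\alpha)^\omega$. By Step~1, $u\pi=u\alpha\rho\approx u\beta\rho$, and clearly $u\rho=u\beta\pi$. So $(u\pi,u\rho)$ has the same outcome as $(u\beta\rho,u\beta\pi)$. By \prop{Prefix}, this is the outcome of $(u\rho,u\pi)$. Asymmetry gives $u\pi\approx u\rho$, that is, $[s(g\bar g)^\omega]$ is $\approx$. Now consider
\[
\pi_1=u(\alpha\alpha\beta)^\omega,\qquad
\pi_2=u(\beta\alpha\alpha)^\omega,\qquad
\pi_3=u(\beta\beta\alpha)^\omega.
\]
The outcomes of $(\pi_1,\pi_2)$ and $(\pi_1,\pi_3)$ are $[s(ge\bar g)^\omega]$ and $[s(gg\bar g)^\omega]$. Both equal $[s(g\bar g)^\omega]$, so $\pi_2\approx\pi_1\approx\pi_3$. The outcome of $(\pi_2,\pi_3)$ is therefore $\approx$, and it equals
\[
[s(ege)^\omega]=[sg^\omega]=[s(efe)^\omega]=[s(ef)^\omega]=[s(fe)^\omega],
\]
where we use $ee=e$ and $se=s$. The last two expressions are the outcomes of $(ua^\omega,u(ab)^\omega)$ and $(u(ab)^\omega,ub^\omega)$. Thus $ua^\omega\approx ub^\omega$.

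\emph{Step 3: The general case.}
For arbitrary $y,z\in E$, Step~2 with $a=y^{|z|}$ and $b=z^{|y|}$ gives $uy^\omega\approx uz^\omega$; this is trivial if $a=b$. As $d(uy)=s$, the same holds with $uy$ in place of $u$. Hence
\[
uyz^\omega\approx uyy^\omega=uy^\omega\approx uz^\omega.
\]
Every world in $E^\omega$ has the form $yz^\omega$ with $y,z\in E$: it has only finitely many suffixes, so two of its cut points are followed by the same suffix, and $E$ is closed under concatenation. Thus all worlds in $uE^\omega$ have the rank of $uz^\omega$, for any fixed $z\in E$. The traces in $uE^\omega$ of a different rank form a regular set without worlds, so there are none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
By Lemmas~\ref{lem:order} and~\ref{lem:fork}, Theorem~\ref{thm:tail} applies. Every trace lies in some set $uE^\omega$, and each such nonempty set contains a world. So every rank contains a world, and is therefore regular; and there are countably many ranks. If $\Sigma^\omega\setminus\lang A$ is uncountable, then some rank outside $\lang A$ is uncountable. Being regular, it contains two distinct worlds $\pi,\rho$. Contracting $\lnot(\id(\pi)\lor\id(\rho))$ adds both.
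\end{proof}

\section{Proofs for Section~\ref{sec:eval} (Contraction in Polynomial Space)}

We first restrict attention to finitely many periods.

\begin{lemma}\label{lem:periods}
Suppose that there is no fork, and let $C$ be a B\"uchi automaton with $n$ states. From $C$ and the table, one can compute in \NC{} a set $Z$ of pairs $(q,z)$ such that:
\begin{enumerate}
\item $q$ is a recurrence state, $z$ labels a cycle at $q$, and $1\le|z|\le nN$; and
\item every world in $\lang C$ has the same rank as some $uz^\omega$, where $(q,z)\in Z$ and $u$ leads from an initial state to $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each recurrence state $q$ and idempotent $e$, choose a shortest nonempty word $z_{q,e}$ of diagonal type $e$ that labels a cycle at $q$, if there is one. This is a shortest-path problem in a graph with $nN$ vertices. Let $Z$ consist of the pairs $(q,z_{q,e})$.

Take an accepting run on a world $\pi$. It visits some recurrence state $q$ at two positions that are followed by the same suffix of $\pi$. So $\pi=u_0z_0^\omega$, where $u_0$ leads to $q$ and $z_0$ labels a cycle at $q$. Replace $z_0$ by a power such that $e=d(z_0)$ is idempotent, and let $u=u_0z_0$. Then $d(u)e=d(u)$, and Theorem~\ref{thm:tail} gives $\pi\approx uz_{q,e}^\omega$.
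\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $n$ and $Z$ be as in Lemma~\ref{lem:periods}.

\emph{Short optima.}
If $\lang C$ has a maximal element, then it has one of the form $uz^\omega$, where $(q,z)\in Z$ and $u$ leads from an initial state to $q$. Choose $u$ as short as possible, and suppose that $|u|\ge nN$. Then $u=u_1vu_2$ with $v\neq\varepsilon$ and $d(u_1v)=d(u_1)$, where the path to $q$ is in the same state after $u_1$ and after $u_1v$. All traces $\pi_k=u_1v^ku_2z^\omega$ are accepted, and $\pi_1$ is maximal. So $\pi_1\not<\pi_2$, and Lemma~\ref{lem:loop} gives $\pi_0\not<\pi_1$. Then $\pi_0$ is maximal too, contradicting the choice of $u$. Hence $|u|<nN$.

\emph{Finding them.}
We treat all $(q,z)\in Z$ in parallel. An \emph{index} is a tuple $(\ell,p,p',s,\delta,t)$, where $\ell<nN$, $p$ and $p'$ are states of $C$, and $s,\delta,t\in d(\Sigma^*)$. A word $m$ \emph{fits} the index if it has length $\ell$, labels a path from $p$ to $p'$, and has $d(m)=\delta$. We compare two fitting words $m,m'$ by the outcome
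\[
[\,s\;h(m,m')\;t\;d(z)^\omega\,].
\]
This is the outcome of $(u_1mu_2z^\omega,\,u_1m'u_2z^\omega)$ for any words with $d(u_1)=s$ and $d(u_2)=t$. So it defines a total preorder, which can be evaluated from the table in logarithmic space.

For each index that has a fitting word, we compute a best one. For $\ell\le1$, we try all words. For $\ell\ge2$, let $m=m_1m_2$ be a best word, with $|m_1|=\lfloor\ell/2\rfloor$, whose path is in state $p''$ after $m_1$. Replace $m_1$ by any best word for the index
\[
(|m_1|,\,p,\,p'',\,s,\,d(m_1),\,d(m_2)t).
\]
The result still fits, and is no worse. Next, replace $m_2$ by any best word for
\[
(|m_2|,\,p'',\,p',\,s\,d(m_1),\,d(m_2),\,t).
\]
Again, the result fits and is no worse. So a best word is found among polynomially many concatenations of previously computed words, one for each choice of $p''$, $d(m_1)$ and $d(m_2)$. In round $j$, we handle all indices with $2^{j-1}<\ell\le2^j$ in parallel. There are $O(\log(nN))$ rounds, each is in \NC, and the stored data have a fixed polynomial size bound. So the whole computation is in \NC.

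Now consider the worlds $\pi=mz^\omega$, where $m$ was computed for an index with $p$ initial, $p'=q$ and $s=t=d(\varepsilon)$. All of them are in $\lang C$. If $\lang C$ has a maximal element, then by the first part, one of them is maximal. For each of them, we test whether $\{\rho\in\lang C\mid\pi<\rho\}$ is empty. An automaton for this set is the product of $C$, a lasso for $\pi$, and an automaton from Lemma~\ref{lem:table}. If no test succeeds, then $\max_<\lang C=\emptyset$. If the test succeeds for $\pi$, then $\max_<\lang C=\{\rho\in\lang C\mid\pi\approx\rho\}$, and we output the corresponding product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infer}]
By Lemmas~\ref{lem:order} and~\ref{lem:fork}, $<$ is a strict weak order without forks. Apply Theorem~\ref{thm:opt} to $A_{\lnot\varphi}$, and take the union of the result with $A$. By \eqref{eq:sem}, this automaton has support $\kb\dm_B\varphi$. It supports $\psi$ iff its intersection with $A_{\lnot\psi}$ is empty.

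These steps are in \NC, given $A$, the table, $A_{\lnot\varphi}$ and $A_{\lnot\psi}$. Those inputs can be output in polynomial space, which gives the space bounds. For fixed $A$ and $B$, the table is constant, which gives the time bound.

For hardness, \cp1 and \cp4 imply that $\varphi\in\kb\dm_B\varphi$ iff $\varphi$ is valid. LTL validity is \PSPACE-hard, even over one proposition \citep{ds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expspace}]
The traces in $\tr{\lnot\varphi}$ that are not maximal for $\rel B$ are accepted by an automaton of exponential size, obtained from $B$ and $A_{\lnot\varphi}$ by product and projection. Its complement can be explored on the fly in exponential space \citep{svw}. This gives the upper bound.

For the lower bound, we use the \EXPSPACE-hardness of deciding quantified LTL sentences of the form $\exists p_1\dots p_k\,\forall q_1\dots q_k\,\theta$ \citep{svw}. Let $\AP=\{b,f,p,q\}$ and $A=A_{f\land\G\lnot b}$. Let $B$ accept $(\pi,\rho)$ iff the two traces agree on $b$ and $p$ at all times, $\pi\models\lnot f$, and $\rho\models f$. This relation has no chain of two steps, so it satisfies \prop{Maximal Cut}. Thus $\dm_B$ satisfies \cp1--\cp7.

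We encode one time step of $\theta$ by $k$ consecutive steps. The formula
\[
\zeta=b\land\G\Big(b\to\X^kb\land\bigwedge_{0<i<k}\X^i\lnot b\Big)
\]
says that $b$ holds exactly at the multiples of $k$. Obtain $\theta'$ from $\theta$ by recursively replacing $p_i$ with $\X^{i-1}p$, $q_i$ with $\X^{i-1}q$, $\X$ with $\X^k$, and $\xi_1\U\xi_2$ with $(b\to\xi_1)\U(b\land\xi_2)$. Let $\chi=\zeta\land(f\to\lnot\theta')$. Then $\lnot\chi$ is a non-tautological member of $\supp A$.

A trace that satisfies $\zeta\land\lnot f$ is maximal in $\tr\chi$ iff every trace with the same values of $b$ and $p$ satisfies $\theta'$. So such a maximal trace exists iff the sentence is true. As $f\in\supp A$, we conclude that $f\in\supp A\dm_B\lnot\chi$ iff the sentence is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterated}]
Let $<'$ result from revising $<$ by $\varphi$. It is a strict weak order. It is regular, being a Boolean combination of $<$, its converse, and membership in $\tr\varphi$ and $\max_<\tr\varphi$. For every formula $\chi$, the definitions give
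\[
{\max}_{<'}\tr\chi=
\begin{cases}
\max_<\tr{\chi\land\varphi}&\text{if the test below succeeds,}\\
\max_<\tr\chi&\text{otherwise.}
\end{cases}
\]
For lexicographic revision, the test is that $\chi\land\varphi$ is satisfiable. For natural revision, it is that $\max_<\tr\varphi$ meets $\tr\chi$. For restrained revision, it is that $\max_<\tr\varphi$ meets $\tr\chi$ or $\max_<\tr\chi$ meets $\tr\varphi$. Each test implies that $\chi\land\varphi$ is satisfiable, so \prop{Maximal Cut} is preserved.

Let $<_i$ be the order after $i$ of the $k$ given revisions. Let $Q_i(\chi,\xi)$ ask whether $\max_{<_i}\tr\chi$ meets $\tr\xi$. We need the negation of $Q_k(\top,\lnot\psi)$. By the equation above, a query $Q_i$ is answered by at most three queries $Q_{i-1}$ and an LTL satisfiability test. All arguments are conjunctions of $O(k)$ formulae, taken from $\top$, $\lnot\psi$ and the revision inputs. The queries $Q_0$ are in \PSPACE{} by Theorem~\ref{thm:opt}, and the recursion has depth $k$. So polynomial space suffices. If $\lang A=\Sigma^\omega$ and $k=0$, the problem is LTL validity, which gives hardness.
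\end{proof}

\section{Proofs for Section~\ref{sec:decide} (The Decidability of Full Rationality)}

We repeatedly use that, since $\le$ is total, a finite union is cofinal in a nonempty set only if one of its parts is.

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Let $L$ be the set of worlds accepted by $C$, and let $L_q$ be the set of worlds accepted from state $q$.

\emph{Choosing the loop.}
Some initial state $q_0$ has $L_{q_0}$ cofinal in $L$. For every word $u$, the set $uL_q$ is the union of the sets $uaL_{q'}$ over all transitions $(q,a,q')$. So there is an infinite path $q_0a_0q_1a_1\cdots$ such that $a_0\cdots a_{i-1}L_{q_i}$ is cofinal for every $i$. Two positions on this path agree in their state and in the diagonal type of the prefix. This yields a word $u$ that leads to a state $q$, and a nonempty cycle $v$ at $q$, such that $d(uv)=d(u)$ and both $uL_q$ and $uvL_q$ are cofinal.

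Each $w\in L_q$ therefore has some $w'\in L_q$ with $uw\le uvw'$. By \prop{Prefix}, $uv^nw\le uv^{n+1}w'$ for all $n$. By induction, $uv^nL_q$ is a cofinal subset of $L$ for every $n$.

\emph{Choosing the tail.}
By Lemma~\ref{lem:periods}, the worlds $yz^\omega\in L$ with $z$ in a certain finite set are cofinal. Split them according to $z$ and to $|y|$ modulo $|z|$. One part is cofinal. After a cyclic shift of $z$, we obtain a cofinal set $X\subseteq L$ whose members all have the form $yz^\omega$ with $|y|\equiv|u|\pmod{|z|}$. Replace $v$ by $v^{|z|}$. Then for each $\pi\in X$ and all sufficiently large $n$, the suffix of $\pi$ after its first $|uv^n|$ letters is $z^\omega$.

The \emph{profile} of a world $w$ maps each $t\in\T$ to the outcome of a block of type $t$ followed by the pair $(z^\omega,w)$. There are finitely many profiles. Enumerate the countable set $X$. For each $n$, choose $w_n\in L_q$ such that $uv^nw_n$ is at least as plausible as the first $n$ members of $X$. Let $w\in L_q$ have a profile that is shared by infinitely many $w_n$.

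Given $\pi\in X$, choose $n$ such that $w_n$ has this profile, $\pi\le uv^nw_n$, and $\pi$ continues with $z^\omega$ after $|uv^n|$ letters. Then $(\pi,uv^nw_n)$ and $(\pi,uv^nw)$ have the same outcome. So $\pi\le uv^nw$, and $uv^*w$ is cofinal in $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
If $|z|$ divides $|v|$, we write $h(z^*,v)$ for $h(z^{|v|/|z|},v)$, and likewise $h(v,z^*)$.

\emph{The list.}
The list contains the rays $ur^*yz^\omega$ for all of the following choices.
\begin{enumerate}
\item For each idempotent $e\in d(\Sigma^+)$, fix a shortest nonempty word $z_e$ with $d(z_e)=e$. Choose $z$ among the cyclic shifts of these words.
\item On words $v$ whose length is divisible by $|z|$, define the morphism $\theta(v)=(d(v),h(z^*,v))$. For each value that $\theta$ takes on nonempty words, fix a shortest nonempty word with this value. Choose $r$ among the roots of these words.
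\item On words $y$ whose length is divisible by $|r||z|$, define $\sigma(y)=(h(y,r^*),h(z^*,y))$. For each value of $\sigma$, fix a shortest word with this value. Choose $y$ among these words.
\item For each diagonal type, fix a shortest word of this type. Choose $u$ among these words.
\end{enumerate}
Each fixed word labels a shortest path in a graph whose vertices consist of at most two types and a position modulo $1$, $|z|$ or $|r||z|$. Hence $|u|,|z|\le N$, $|r|\le N^3$ and $|y|\le N^6$. The list has at most $N^7$ entries, and can be computed in \NC.

Now assume that there is no fork, and let $ur^*w$ be a bad ray. We transform it into a bad ray from the list.

\emph{Step 1: The period $z$.}
Write $w=y_0z_0^\omega$, where $e=d(z_0)$ is idempotent and $d(y_0)e=d(y_0)$. By Theorem~\ref{thm:tail}, $ur^nw\approx ur^ny_0z_e^\omega$ for all $n$. So we may replace $w$ by $y_0z_e^\omega$. Extending $y_0$ along the tail, we can then write $w=yz^\omega$, where $z$ is a cyclic shift of $z_e$ and $|r||z|$ divides $|y|$.

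\emph{Step 2: A cofinal increasing subsequence.}
Choose a positive multiple $p$ of $|z|$ such that $\theta(v)$ is idempotent for $v=r^p$. As the ray is bad, it stays cofinal in itself when its first $p$ members are removed. So for some $0\le i<p$, the set $(ur^{p+i})v^*w$ is cofinal. Replace $u$ by $ur^{p+i}$. The new ray is bad, the set $uv^*w$ is cofinal in it, and $d(uv)=d(u)$ because $d(v)$ is idempotent. By Lemma~\ref{lem:loop}, the sequence $uv^nw$ is strictly increasing, since otherwise $uw$ would be maximal in the ray.

\emph{Step 3: The loop $r$.}
Let $v_0$ be the word fixed in item~2 for the value $\theta(v)$. Suppose that $v$ and $v_0$ do not commute. Let $V=v^{k|v_0|}$ and $V'=v_0^{k|v|}$, where $k\ge1$ is so large that $|V|\ge|y|$. These words have equal length, and are distinct because their roots differ. Moreover, $\theta(V)=\theta(V')=\theta(v)$. Extend $y$ by copies of $z$ to a word $Y$ of length $|V|$, and let $Z=z^{|V|/|z|}$. Then $w=YZ^\omega$, and $uw<uVVw$ by Step~2. So $u$ and $Y,Z,V,V'$ form a fork, a contradiction. Hence $v$ and $v_0$ commute, and $r$ is the root of $v_0$, as required by item~2.

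\emph{Step 4: The word $y$.}
Let $y'$ be the word fixed in item~3 for the value $\sigma(y)$. Put
\[
\pi_n=ur^nyz^\omega\qquad\text{and}\qquad\pi'_n=ur^ny'z^\omega.
\]
Fix $i$. We show that $\pi'_i<\pi'_k$ for some $k$, by passing through the old ray.

As the old ray is bad, $\pi_i<\pi_j$ for arbitrarily large $j$. Take such a $j$ of the form $i+|y|/|r|+c$ with $c\ge0$, and let $j'=i+|y'|/|r|+c$. The pair $(\pi_i,\pi_j)$ consists of the common prefix $ur^i$, a block of type $h(y,r^*)$, and the pair $(z^\omega,r^cw)$. The pair $(\pi'_i,\pi_{j'})$ has the same description, because $h(y',r^*)=h(y,r^*)$. Hence $\pi'_i<\pi_{j'}$.

By Step~2, there is a multiple $\ell$ of $p$ with $\pi_{j'}\le\pi_\ell$. Choose a multiple $k>\ell$ of $p$ with $(k-\ell)|r|\ge|y|$. Then $\pi_\ell<\pi_k$. Since $|z|$ divides both $p$ and $|y|$, the trace $\pi_\ell$ continues with $z^\omega$ after its first $|ur^k|$ letters. So $(\pi_\ell,\pi_k)$ consists of an initial block of length $|ur^k|$, a block of type $h(z^*,y)$, and the pair $(z^\omega,z^\omega)$. The pair $(\pi_\ell,\pi'_k)$ has the same initial block, and $h(z^*,y')=h(z^*,y)$. Hence $\pi_\ell<\pi'_k$. Altogether,
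\[
\pi'_i<\pi_{j'}\le\pi_\ell<\pi'_k .
\]
As $i$ was arbitrary, the ray $ur^*y'z^\omega$ is bad.

\emph{Step 5: The prefix $u$.}
Replace $u$ by the word fixed in item~4 for $d(u)$. By \prop{Prefix}, all comparisons within the ray are unchanged. The resulting ray is bad, and belongs to the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
By Lemma~\ref{lem:order}, the second problem is the special case $\lang A=\emptyset$ of the first. So it suffices to prove the upper bound for the first problem, and the lower bound for the second.

\emph{Upper bound.}
Given the table of the plausibility relation $<$, perform the following tests.
\begin{enumerate}
\item Reject if $<$ is not a strict weak order (Lemma~\ref{lem:table}).
\item Reject if there is a fork. Conditions \prop{F1}--\prop{F4} depend only on $d(u)$, on whether $v\neq v'$, and on the seven types
\[
d(v),\quad d(v'),\quad d(z),\quad h(y,v),\quad h(z,y),\quad h(z,v),\quad h(z,v').
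\]
The possible values of $d(u)$ are found by reachability in $\T$. The other data can be updated while reading $y,z,v,v'$ in parallel, so their possible values are found by reachability in a graph with $2N^7$ vertices.
\item Compute the list of Lemma~\ref{lem:short}. For each ray in it, construct a B\"uchi automaton and apply Theorem~\ref{thm:opt}. Reject if some ray has no maximal element, and accept otherwise.
\end{enumerate}
Every rejection is correct by Lemmas~\ref{lem:order} and~\ref{lem:fork}. If the algorithm accepts, then there is no bad ray, by Lemma~\ref{lem:short}. So \prop{Maximal Cut} holds by Theorem~\ref{thm:rays}, and $\dm_B$ is fully rational by Lemma~\ref{lem:order}. All three tests are in \NC, and the table can be output in polynomial space. Hence the problem is in \PSPACE.

\emph{Lower bound.}
Universality of B\"uchi automata over an alphabet with at least two letters is \PSPACE-hard \citep{svw}. Since emptiness is easy to test, we may assume that the input automaton $C$ has a nonempty language. Fix $a\in\Sigma$, and let $B$ accept the pairs $(a\pi,b\rho)$ with $\pi\in\lang C$, $b\in\Sigma\setminus\{a\}$ and $\rho\in\Sigma^\omega$.

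If $C$ is universal, then $\rel B$ is a strict weak order with two ranks, and satisfies both conditions. Otherwise, take $\pi\in\lang C$, $\pi'\notin\lang C$ and $b\neq a$. The traces $a\pi$ and $a\pi'$ are incomparable, and $(a\pi,b\pi)\in\rel B$, but $(a\pi',b\pi)\notin\rel B$. So \prop{Mirroring} fails.
\end{proof}

\end{document}
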